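\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Numerical dimensions of line bundles]{Line bundles whose numerical dimension is not an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical dimension of a pseudoeffective divisor $L$ can be defined through intersection products, or through the growth of $h^0(mL+A)$ for a fixed ample divisor $A$. Lesieutre showed that the various definitions disagree for an $\RR$-divisor with irrational coefficients.

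We show that they disagree for line bundles. The simplest example is the anticanonical bundle of a smooth rational threefold, for which the order of growth is $m^{3/2}$. Every rational number $s>3$ occurs as the exponent of growth of an effective divisor whose positive part is semiample of Iitaka dimension one.

The exponent can also be transcendental. The example is built from the three Galois conjugate eigenclasses of a birational automorphism of a Calabi--Yau threefold.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We start this paper by reviewing the definitions of the numerical dimension of a pseudoeffective divisor (\cite{nak}, \cite{bdpp}, \cite{leh}), and Lesieutre's theorem (\cite{les}) that they are not equivalent for $\RR$-divisors. His example, and all the later ones known to us, are divisors with irrational coefficients. We then turn to the case of line bundles, and show that the equivalence fails there too.

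All our varieties $Z$ are fibre products of split $\PP^1$-bundles over a base $Y$, and the line bundle is $L=\pi^*N-K_{Z|Y}$ for some line bundle $N$ on $Y$. The order of growth of $h^0(mL+A)$ is governed by the way a rational affine subspace touches the pseudoeffective cone of $Y$. We use three bases:
\begin{enumerate}
\item a rational elliptic surface, where the contact is an ordinary tangency;
\item a product of Abelian surfaces and a projective space, where several tangencies are chained together;
\item the square of a Calabi--Yau threefold, where the point of contact is irrational, and so is the order of contact.
\end{enumerate}

We work over the complex numbers, and write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. The invariants $\nu,\kappa_\sigma,\kappa_\sigma^+,\kappa_\nu$ are recalled in Section~\ref{sec:def}. Our main result reads as follows.

\begin{theo}\label{main}
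In each of the cases below there are a smooth projective variety $Z$, of dimension $n$, and a pseudoeffective line bundle $L$ on $Z$ such that, for every sufficiently ample $A$,
$$h^0(Z,mL+A)\asymp m^s\quad(m\to\infty),\qquad \vol(L+tA)\asymp t^{\,n-s}\quad(t\to0^+).$$

{\rm (I)} $s=3/2$. Here $Z$ is a rational threefold, $L=-K_Z$, and
$$\kappa(L)=\nu(L)=\kappa_\sigma(L)=1,\qquad\kappa^+_\sigma(L)=\kappa_\nu(L)=2.$$

{\rm (II)} $s$ is any rational number greater than $3$. Here $L$ is effective, it has a Zariski decomposition with semiample positive part, and
$$\kappa(L)=\nu(L)=1,\qquad\kappa_\sigma(L)=\lfloor s\rfloor,\qquad\kappa_\nu(L)\geq\lceil s\rceil.$$

{\rm (III)} $s$ is the transcendental number
$$\frac{9\log(1/\lambda_3)}{\log(\lambda_1/\lambda_3)}-1=3.203\ldots,$$
where $\lambda_1>\lambda_3$ are the positive roots of $T^3-70T^2-40T+1$. Here $Z$ is simply connected of dimension $8$.
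\end{theo}

In the final section we note that dimension three in (I) is optimal, and we discuss what the examples mean for the notion of an abundant divisor.

\section{Numerical dimensions and the question of their equality}\label{sec:def}

The Iitaka dimension $\kappa(L)$ of a line bundle is not determined by its numerical class. If $L$ is nef, the standard numerical substitute is the largest $k$ with $L^k\not\equiv0$. Nakayama, and Boucksom, Demailly, P\u{a}un and Peternell, extended this number to pseudoeffective divisors in different ways.

\begin{definition}
Let $L$ be a pseudoeffective line bundle on a smooth projective variety $Z$ of dimension $n$.

(1) (\cite{nak}, Chapter V.) $\kappa_\sigma(L)$ is the largest integer $k$ such that
$$\limsup_{m\to\infty}\ h^0(mL+A)/m^k>0$$
for some ample $A$, while $\kappa_\sigma^+(L)$ is the least integer $k$ such that $h^0(mL+A)=O(m^k)$ for every ample $A$.

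(2) (Ibid.) Let $\mu$ be the blow up of a subvariety $W\subsetneq Z$, let $E$ be the exceptional divisor, and let $A'$ be ample on the blow up. Then $L$ dominates $W$ if, for every $b$, there are $x,y>b$ such that $x\mu^*L-yE+A'$ is pseudoeffective. The number $\kappa_\nu(L)$ is the least dimension of a subvariety which $L$ does not dominate, and is $n$ if there is none.

(3) (\cite{bdpp}.) $\nu(L)$ is the largest $k$ for which the positive intersection product $\langle L^k\rangle$ is nonzero. Explicitly, for $A$ ample, the condition is
$$\inf_{t\in\QQ_{>0}}\ \sup_{\mu,P}\ P^k\cdot(\mu^*A)^{n-k}>0.$$
Here $\mu:Z'\to Z$ is a birational morphism from a smooth projective variety, and $P$ is a semiample $\QQ$-divisor such that $\mu^*(L+tA)\sim_\QQ P+E$ with $E$ effective.
\end{definition}

\begin{rem}\label{ineq}
One has $\kappa_\sigma\leq\kappa_\sigma^+\leq\kappa_\nu$. For the second inequality, if $L$ does not dominate $W$, then for large $m$ the sections of $mL+A$ inject into the sections over a fixed infinitesimal neighbourhood of $W$. Moreover $\kappa_\nu(L)\leq n-1$ if $L$ is not big, because then $L$ does not dominate an ample hypersurface.
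\end{rem}

All these numbers agree when $L$ is nef or big. Lehmann (\cite{leh}) identified $\nu$ with several other invariants, and stated that it always equals $\kappa_\sigma$ and $\kappa_\nu$; see also \cite{eckl}. The definitions make sense for $\RR$-divisors, after rounding down, and in that generality the last statement turned out to be false.

\begin{theo}{\bf (Lesieutre, \cite{les})}
There are a smooth projective threefold and a pseudoeffective $\RR$-divisor $D$ on it with $h^0(\lfloor mD\rfloor+A)\asymp m^{3/2}$ for every sufficiently ample $A$.
\end{theo}

Choi and Park (\cite{cp}) then showed that, for $\RR$-divisors, the gap between the invariants can be arbitrarily large. Filip, Lesieutre and Tosatti (\cite{flt}) found $\RR$-divisors for which $\vol(D+tA)$ oscillates between different powers of $t$.

Lesieutre's divisor is an eigenvector of a birational automorphism, and its eigenvalue is an algebraic unit greater than $1$. Such a class is never rational. So the following question, which concerns the usual setting of birational geometry, has to our knowledge remained open.

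\begin{question}\label{q}
Let $L$ be a pseudoeffective line bundle. Is $\nu(L)=\kappa_\sigma(L)=\kappa_\nu(L)$? Does $h^0(mL+A)$ grow like an integral power of $m$, or at least like a rational one?
\end{question}

Theorem \ref{main} answers each part negatively. To treat sections and volumes together, we prove estimates in two variables.

\begin{definition}
A line bundle $L$ on $Z$ has {\bf exponent} $s$ if, for some big line bundle $A$ and some $j_0\geq1$,
\begin{equation}\label{exp}
h^0(Z,mL+jA)\asymp j^nR^s\qquad\text{for }m\geq0,\ j\geq j_0,\qquad\text{where }R:=\frac{m+j}{j}.
\end{equation}
\end{definition}

We keep the notation $R$ throughout. The letters $C,c$ denote positive constants, independent of $m$, $j$ and of the summation indices, whose values may change from line to line.

\begin{lemma}\label{indep}
If $L$ has exponent $s$, then \eqref{exp} holds for every big $A$, with a suitable $j_0$. Moreover $L$ is pseudoeffective, the two estimates in Theorem \ref{main} hold, and $\kappa_\sigma(L)=\lfloor s\rfloor$, $\kappa_\sigma^+(L)=\lceil s\rceil$.
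\end{lemma}

\begin{proof}
Let $A$ satisfy \eqref{exp} and let $A'$ be big. Choose $k$ such that $kA-A'$ and $kA'-A$ are big. A fixed divisor plus a large multiple of a big one is effective. Hence for large $j$
$$h^0(mL+\lfloor j/k\rfloor A)\leq h^0(mL+jA')\leq h^0(mL+kjA),$$
which proves the first assertion.

Replacing $(m,j)$ by its multiples gives $\vol(mL+jA')\asymp(m+j)^sj^{n-s}$. By homogeneity and continuity of the volume, $\vol(L+tA')\asymp t^{n-s}$ for $0<t\leq1$. In particular $L$ is pseudoeffective.

For every $A'$ there is $j\geq j_0$ with $jA-A'$ effective, so $h^0(mL+A')=O(m^s)$. If $A'$ is so ample that $A'-j_0A$ is effective, then also $h^0(mL+A')\geq cm^s$.
\end{proof}

\section{Fibre products of split $\PP^1$-bundles}

Split projective bundles were used by Cutkosky (\cite{cut}) to obtain irrational phenomena from integral divisors, and toric bundles are studied systematically in \cite{nak}, Chapter IV. We need the following form of this construction.

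Let $Y$ be a smooth projective variety, with line bundles $N,M_1,\dots,M_r$ and a big effective divisor $H$. Set
$$\pi:Z:=\PP(\hol_Y\oplus M_1)\times_Y\dots\times_Y\PP(\hol_Y\oplus M_r)\to Y.$$
Each factor has two distinguished disjoint sections. Let $\Delta$ be the sum of their $2r$ inverse images in $Z$, so that $\Delta\sim-K_{Z|Y}$. We put
$$L:=\pi^*N+\Delta,\qquad A:=\pi^*H+\Delta.$$
The divisor $A$ is big, since $H$ is big and $\Delta$ is effective and $\pi$-ample.

For $a\geq0$ we have
$$\pi_*\hol_Z(a\Delta)=\bigoplus_{x\in\ZZ^r,\ |x_i|\leq a}\hol_Y\Big(\sum_i x_iM_i\Big).$$
The summand indexed by $x$ corresponds to a Laurent monomial in the fibre coordinates. It vanishes to orders $a+x_i$ and $a-x_i$ along the $i$-th pair of components of $\Delta$. Therefore
\begin{equation}\label{sum}
h^0(Z,mL+jA)=\sum_{|x_i|\leq m+j}h^0\Big(Y,\ mN+jH+\sum_i x_iM_i\Big).
\end{equation}

\begin{lemma}\label{nu}
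Assume that $N$ is the pull back of an ample divisor under a morphism of $Y$ onto a curve. Assume also that, for $m\geq0$ and $j\geq1$, every nonzero term of \eqref{sum} satisfies $|x_i|\leq CjR^{1/2}$ for all $i$.

Then $H^0(Z,mL)=H^0(Y,mN)$ for all $m\geq0$, the decomposition $L=\pi^*N+\Delta$ is the Zariski decomposition of $L$ in the sense of Nakayama, and $\kappa(L)=\nu(L)=1$.
\end{lemma}

\begin{proof}
If $mN+\sum x_iM_i$ is effective, so is $kmN+H+\sum kx_iM_i$ for all $k\geq1$. Hence $k|x_i|\leq C\sqrt{km+1}$ for all $k$, and $x=0$. This proves the first assertion, and shows that $\kappa(L)=1$.

Every section of $mL+jA$ vanishes along $\Delta$ to order at least $m-CjR^{1/2}$. So, for rational $t>0$, every effective $\QQ$-divisor $D\sim_\QQ L+tA$ satisfies $D\geq(1-C\sqrt{t(1+t)})\Delta$.

Let $A_1$ be ample, and write $kA\sim_\QQ A_1+B$ with $B$ effective. Applying the last inequality to $D+tB$, we find a positive function $\epsilon(t)$, tending to $0$ with $t$, such that
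\begin{equation}\label{mult}
D\geq(1-\epsilon(t))\Delta\qquad\text{for every effective }D\sim_\QQ L+tA_1.
\end{equation}
Thus the negative part of $L$ is at least $\Delta$. It equals $\Delta$ because $\pi^*N$ is nef.

Let now $\mu^*(L+tA_1)\sim_\QQ P+E$, with $P$ semiample and $E$ effective. We may take $P$ effective and without components in common with $\mu^*\Delta$. Then $P+E=\mu^*D$ with $D$ as in \eqref{mult}, whence $E\geq(1-\epsilon(t))\mu^*\Delta$.

Choose $b>0$ such that $bA_1-\Delta$ is ample, and put $Q:=\pi^*N+(t+b\epsilon(t))A_1$. Both $P$ and $\mu^*Q$ are nef, and $\mu^*Q-P$ is pseudoeffective. Hence
$$P^k\cdot(\mu^*A_1)^{n-k}\leq Q^k\cdot A_1^{n-k}.$$
For $k\geq2$ the right hand side tends to $0$ with $t$, since $N^2\equiv0$. So $\nu(L)\leq1$, and the choice $P=\pi^*N$ gives $\nu(L)\geq1$.
\end{proof}

\section{Rational and Abelian surfaces yielding rational exponents}

Let $Y$ be the blow up of $\PP^2$ at the nine base points of a general pencil of cubics. Denote by $\ell$ the class of a line and by $E_1,\dots,E_9$ the exceptional curves. Then $F:=-K_Y$ is the fibre class of an elliptic fibration, all of whose fibres are irreducible. We take
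$$r=1,\qquad N=F,\qquad M_1=E_1-E_2,\qquad H=\ell+F.$$
Then $Z$ is a smooth rational threefold, and $L=-K_Z$.

\begin{prop}\label{p1}
The line bundle $-K_Z$ has exponent $3/2$, and the hypotheses of Lemma \ref{nu} hold.
\end{prop}

\begin{proof}
Let $D=mF+jH+xM_1$, with $j\geq1$ and, for the moment, $m\in\ZZ$ arbitrary. We have
$$D\cdot F=3j,\qquad D^2=6mj+7j^2-2x^2.$$
An irreducible curve on $Y$ is either a fibre, or meets $F$ positively. In the second case its self-intersection is at least $-1$, by adjunction.

Suppose that $D$ is effective. The multiplicities of its horizontal components add up to at most $3j$, so that $D^2\geq-9j^2$. This says that
\begin{equation}\label{parabola}
x^2\leq3mj+8j^2.
\end{equation}
For $m\geq0$ this is the bound required in Lemma \ref{nu}.

Assume from now on that $m\geq0$. Restriction to a smooth fibre gives $h^0(D-kF)\leq h^0(D-(k+1)F)+3j$ for every $k$. By \eqref{parabola}, $D-(m+3j)F$ is not effective. Hence $h^0(D)\leq3j(m+3j)\leq9j^2R$. As there are at most $CjR^{1/2}$ nonzero terms, the sum \eqref{sum} is at most $Cj^3R^{3/2}$.

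Conversely, let $|x|\leq jR^{1/2}$, so that in particular $|x|\leq m+j$. Then $D^2\geq4j^2R$. We have $h^2(D)=0$, because $(K_Y-D)\cdot F<0$. By Riemann--Roch
$$h^0(D)\geq1+\tfrac12(D^2+3j)\geq2j^2R.$$
There are at least $jR^{1/2}$ such integers $x$, so the sum \eqref{sum} is at least $2j^3R^{3/2}$.
\end{proof}

To obtain other exponents we chain together several inequalities like \eqref{parabola}. Let $(E,o)$ be an elliptic curve, let $S=E\times E$, and let $p_1,p_2:S\to E$ be the projections. For integers $u,v,w$ set
$$D(u,v,w):=u\,p_1^*o+v\,p_2^*o+w\big((p_1+p_2)^*o-p_1^*o-p_2^*o\big).$$
Its self-intersection is $2(uv-w^2)$. We use two standard facts.
\begin{itemize}
\item If $u,v>0$ and $uv>w^2$, then $D(u,v,w)$ is ample and $h^0=uv-w^2$.
\item If $D(u,v,w)$ is effective, then it is nef, so $u,v\geq0$ and $w^2\leq uv$. Adding $D(1,1,0)$ we see that $h^0\leq(u+1)(v+1)$.
\end{itemize}

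Fix a rational number $s>3$, and an even positive integer $q$ with $qs\in\ZZ$. For $k\geq1$ put
$$b:=\frac1{q2^k},\qquad T:=\Big\{\frac12,\frac14,\dots,\frac1{2^k}\Big\}\cup\{b,2b,\dots,(q-1)b\}.$$
Each $a\in T$ is the midpoint of two distinct elements $a^-<a^+$ of $T\cup\{0,1\}$. We take $(a^-,a^+)=(0,2a)$ for $a$ in the first set, and $a^\pm=a\pm b$ for $a$ in the second. Sets with this property are Reznick's mediated sets (\cite{rez}), up to scaling.

We have $\sum_{a\in T}a=1+(q-3)/2^{k+1}$. Choose $k$ so large that three times this sum is less than $s$. Since $q$ is even, the sum is an integral multiple of $b$, and so is $s$. Thus
\begin{equation}\label{s}
s=3\sum_{a\in T}a+db
\end{equation}
for some positive integer $d$.

Let $Y=S^T\times\PP^d$ and $r=|T|$. Given $m\in\ZZ$ and $(x_a)\in\ZZ^T$, set $x_0:=0$ and $x_1:=m$. Consider the line bundle on $Y$ which is the exterior product of the bundles $D(x_{a^-},x_{a^+},x_a)$, for $a\in T$, and of $\hol_{\PP^d}(x_b)$. It depends linearly on $m$ and the $x_a$, so it has the form $mN+\sum_{a\in T}x_aM_a$. This defines $N$ and the $M_a$. Let $H$ be the exterior product of the bundles $D(1,1,0)$ and of $\hol_{\PP^d}(1)$. The resulting variety $Z$ has dimension $n=3r+d$.

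\begin{prop}\label{p2}
For these data $L$ has exponent $s$, and the hypotheses of Lemma \ref{nu} hold.
\end{prop}

\begin{proof}
The only $a\in T$ with $a^+=1$ is $1/2$. Hence $N$ is the pull back of the point $o$ under one of the projections $Y\to E$.

The term of \eqref{sum} indexed by $x$ is
\begin{equation}\label{term}
h^0(\PP^d,\hol(x_b+j))\cdot\prod_{a\in T}h^0\big(S,D(x_{a^-}+j,\ x_{a^+}+j,\ x_a)\big).
\end{equation}
For both bounds we use the function $\varphi(a):=2a(1-a)/b^2$. It vanishes at $0$ and $1$, and for $a\in T$
\begin{equation}\label{concave}
\varphi(a)-\tfrac12\big(\varphi(a^-)+\varphi(a^+)\big)=2(a^+-a)^2/b^2\geq2.
\end{equation}

Step 1: the upper bound.

Let $j\geq1$ and assume that \eqref{term} is nonzero. For $a\in T\cup\{0,1\}$ put $y_a:=1+|x_a|/j$, so that $y_0=1$ and $y_1=R$. For $a\in T$ we have $x_a^2\leq(x_{a^-}+j)(x_{a^+}+j)$, whence $y_a\leq2\sqrt{y_{a^-}y_{a^+}}$. By \eqref{concave}, the numbers
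$$z_a:=\log y_a-a\log R-\varphi(a)$$
satisfy $z_a<\frac12(z_{a^-}+z_{a^+})$ for all $a\in T$. So their maximum is attained at $0$ or at $1$, where they vanish. We conclude that
$$|x_a|+j\leq CjR^a.$$
Since $a\leq1/2$ on $T$, the bound required in Lemma \ref{nu} follows.

Moreover, the number of nonzero terms is at most $C\prod_{a\in T}jR^a$, and each of them is at most $C(jR^b)^d\prod_{a\in T}j^2R^{2a}$. By \eqref{s}, their sum is at most $Cj^nR^s$.

Step 2: the lower bound.

Put $\delta_a:=e^{-\varphi(a)}$. Then $\delta_0=\delta_1=1$, and \eqref{concave} gives $4\delta_a^2\leq\frac12\delta_{a^-}\delta_{a^+}$ for $a\in T$. In particular $2\delta_a\leq1$ for $a\in T$. Consider the integral vectors $x$ with
$$\delta_ajR^a\leq x_a\leq2\delta_ajR^a\qquad(a\in T).$$
They satisfy $|x_a|\leq m+j$. For $j\geq j_0$ their number is at least $c\prod_{a\in T}jR^a$.

For such an $x$ we have $x_a+j\geq\delta_ajR^a$ for all $a\in T\cup\{0,1\}$. Therefore
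$$(x_{a^-}+j)(x_{a^+}+j)-x_a^2\geq\tfrac12\delta_{a^-}\delta_{a^+}j^2R^{2a}\qquad(a\in T).$$
So \eqref{term} is at least $c(jR^b)^d\prod_{a\in T}j^2R^{2a}$, and the sum is at least $cj^nR^s$.
\end{proof}

\section{A Calabi--Yau threefold yielding a transcendental exponent}

In this section we use a threefold with three birational involutions, of the kind studied in \cite{og} and \cite{co}. The degrees are chosen so that the product of the involutions and its inverse have different spectral radii.

Let $X\subset\PP^1\times\PP^2\times\PP^2$ be a general complete intersection of two hypersurfaces of multidegrees $(2,1,2)$ and $(0,2,1)$. It is a smooth threefold with trivial canonical bundle. The second equation defines a smooth ample divisor $W\subset\PP^2\times\PP^2$, and $X$ is an ample divisor in $\PP^1\times W$. By the Lefschetz theorems, $X$ is simply connected and $\Pic(X)$ is freely generated by the three hyperplane classes $H_1,H_2,H_3$.

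\begin{prop}\label{p3}
The function $h^0$ on $\Pic(X)$ is invariant under the automorphism $g$ whose matrix in the basis $H_1,H_2,H_3$ is
$$\begin{pmatrix}-1&-4&-22\\1&3&17\\2&13&68\end{pmatrix}.$$
\end{prop}

\begin{proof}
Forgetting the $i$-th factor gives morphisms of degree two
$$f_1:X\to W,\qquad f_2,f_3:X\to\PP^1\times\PP^2.$$
We claim that each of them contracts only finitely many curves.

The positive dimensional fibres of $f_1$ lie over the common zeros of three general sections of $\hol_W(1,2)$, which form a finite set. A fibre of $f_2$ or $f_3$ is defined in $\PP^2$ by a linear form and a quadratic form. Over any given point of the base, evaluation maps the space of pairs of equations linearly onto the space of such pairs of forms. The pairs with infinitely many common zeros have codimension $3$, and the zero pair has codimension $9$. The base has dimension $3$, so the claim follows for general $X$.

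Outside these curves $f_i$ is a finite double cover, whose involution is regular. Hence it induces an involution $r_i$ of $\Pic(X)$ preserving $h^0$. It fixes $H_k$ for $k\neq i$, and $H_i+r_iH_i=f_i^*f_{i*}H_i$. Computing $f_{i*}H_i$ from the class $(2H_1+H_2+2H_3)(2H_2+H_3)$ of $X$, we find
\begin{gather*}
r_1H_1=-H_1+H_2+2H_3,\qquad r_2H_2=4H_1-H_2+5H_3,\\
r_3H_3=2H_1+5H_2-H_3.
\end{gather*}
The matrix in the statement is that of $r_1r_2r_3$.
\end{proof}

The characteristic polynomial of $g$ is $T^3-70T^2-40T+1$. It is irreducible over $\QQ$, since $\pm1$ are not roots. Its roots satisfy
$$70<\lambda_1<71,\qquad-1<\lambda_2<-\tfrac12,\qquad0<\lambda_3<\tfrac12.$$
Define $\gamma,\beta\in(0,1)$ by
$$\lambda_1^\gamma\lambda_3^{1-\gamma}=1,\qquad\lambda_1^\beta\lambda_3^{1-\beta}=|\lambda_2|.$$
Since $\lambda_1|\lambda_2|\lambda_3=1$, we have
$$\gamma=\frac{\log(1/\lambda_3)}{\log(\lambda_1/\lambda_3)},\qquad\beta=3\gamma-1.$$

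Let $e_1,e_2,e_3$ be corresponding eigenvectors, and write $v=v_1e_1+v_2e_2+v_3e_3$ for $v\in\Pic(X)_\RR$. The pseudoeffective cone $\sE$ is closed and convex, contains no line, and satisfies $g\sE=\sE$. If $v\in\sE$, then $\sE$ contains
$$\lim_{k\to\infty}\lambda_1^{-k}g^kv=v_1e_1\qquad\text{and}\qquad\lim_{k\to\infty}\lambda_3^kg^{-k}v=v_3e_3.$$
As $\sE$ has nonempty interior, we can choose signs so that $e_1,e_3\in\sE$. Then
\begin{equation}\label{signs}
v_1\geq0,\quad v_3\geq0\qquad\text{for all }v\in\sE,
\end{equation}
with strict inequalities if $v$ is big. Explicitly, we take
$$e_1=\xi_1H_1+\xi_2H_2+H_3,\qquad\xi_1=-\frac{22\lambda_1+2}{(\lambda_1-1)^2},\quad\xi_2=\frac{17\lambda_1-5}{(\lambda_1-1)^2}.$$
The sign is correct: since $H_1^2=0$ and $\xi_2>0$, we have $e_1\cdot H_1\cdot H_2>0$. Note that $|\xi_1|,|\xi_2|<1/3$.

For $v_1,v_3>0$ put
$$\rho(v):=v_1^\gamma v_3^{1-\gamma},\qquad\tau(v):=v_1^\beta v_3^{1-\beta}.$$
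The functions $\rho$ and $|v_2|/\tau$ are $g$-invariant. The next lemma follows the method of \cite{les}: one estimates $h^0$ after moving the class into a fixed cone by a power of $g$.

\begin{lemma}\label{cone}
There are positive constants $C,c,c_0,\rho_0$ such that the following holds for all $v\in\Pic(X)$ with $v_1,v_3>0$.
\begin{enumerate}
\item If $h^0(v)\neq0$, then $|v_2|\leq C\tau(v)$ and $h^0(v)\leq C(1+\rho(v)^3)$.
\item If $|v_2|\leq c_0\tau(v)$, then $v$ is big. If moreover $\rho(v)\geq\rho_0$, then $h^0(v)\geq c\rho(v)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are $g$-invariant, so we may assume that $1\leq v_1/v_3\leq\lambda_1/\lambda_3$. Then $v_1\asymp v_3\asymp\rho(v)\asymp\tau(v)$. Fix a norm on $\Pic(X)_\RR$, and let $G=H_1+H_2+H_3$.

(1) Since $\lambda_2<0$ and $\sE$ contains no line, neither $e_2$ nor $-e_2$ lies in $\sE$. By \eqref{signs}, $v_1+v_3$ is therefore positive on $\sE\setminus\{0\}$. Thus $\|v\|\leq C(v_1+v_3)$ on $\sE$, which gives the first inequality. The second one follows because $kG-v$ is effective for $k\geq C\|v\|$, and $h^0(kG)=O(k^3)$.

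(2) Take a big class $w$ with $w_2\neq0$. The big classes $w$ and $gw$ have second coordinates of opposite signs. So some big class lies in the span of $e_1$ and $e_3$. Since $e_1,e_3\in\sE$, all the classes $ae_1+be_3$ with $a,b>0$ are then big.

By compactness, for small $c_0$ the classes $v$ under consideration lie in a closed cone whose nonzero elements are big. This cone, minus the origin, lies in the interior of a cone spanned by finitely many effective divisors $B_i$. Hence $v-2kG$ lies in the latter cone for $k=\lfloor c\|v\|\rfloor$, if $c$ is small.

So $v-2kG=\sum n_iB_i+B$, where the $n_i$ are nonnegative integers and $B$ belongs to a fixed finite subset of $\Pic(X)$. If $\rho(v)$ is large, $kG+B$ is effective. We get $h^0(v)\geq h^0(kG)\geq c\rho(v)^3$.
\end{proof}

The class $e_1$ is irrational, and we have to single it out by rational conditions. For this we use the endomorphism $g-1$, whose eigenvalue is positive on $e_1$ and negative on the Galois conjugate eigenspace $\RR e_3$. Exploiting different signs on Galois conjugate eigenspaces is a familiar device for the Hermitian forms preserved by hypergeometric monodromy groups; see \cite{bh}, \cite{cd}.

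Let $Y=X\times X$, and define
$$\Phi:\Pic(X)\to\Pic(Y),\qquad\Phi(v)=\mathrm{pr}_1^*\,v+\mathrm{pr}_2^*\,(gv-v).$$
By Lemma \ref{cone} there is a big effective class $\eta\in\Pic(X)$ with $|\eta_2|\leq\frac14c_0\tau(\eta)$. We take
$$r=2,\quad N=\Phi(H_3),\quad M_1=\Phi(H_1),\quad M_2=\Phi(H_2),\quad H=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta.$$
Then $Z$ is simply connected, of dimension $8$.

\begin{prop}\label{p4}
For these data $L$ has exponent $9\gamma-1$.
\end{prop}

\begin{proof}
The term of \eqref{sum} indexed by $x$ is $h^0(X,v')\,h^0(X,v'')$, where
$$v=x_1H_1+x_2H_2+mH_3,\qquad v'=v+j\eta,\qquad v''=(g-1)v+j\eta.$$
Write $v=me_1+u$. As $x$ varies in $\ZZ^2$, the vector
$$u=(x_1-m\xi_1)H_1+(x_2-m\xi_2)H_2$$
runs through a translate of a fixed lattice in the plane spanned by $H_1,H_2$. This plane does not contain $e_1$. So $(u_2,u_3)=(v_2,v_3)$ are linear coordinates on it, and $\|u\|\leq C(|u_2|+|u_3|)$.

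Step 1: the upper bound.

Let $j\geq1$ and assume that the term is nonzero. Applying \eqref{signs} to $v'$ and $v''$ we obtain
$$-j\eta_3\leq v_3\leq\frac{j\eta_3}{1-\lambda_3}.$$
Also $|v_1|\leq C(m+j)$, since $|x_i|\leq m+j$. Hence the big effective classes $v'+\eta$ and $v''+\eta$ have first coordinate at most $CjR$, and third coordinate at most $Cj$. Part (1) of Lemma \ref{cone}, applied to them, gives
$$|v_2|\leq CjR^\beta,\qquad h^0(v'),\ h^0(v'')\leq Cj^3R^{3\gamma}.$$
So there are at most $Cj^2R^\beta$ nonzero terms, and their sum is at most $Cj^8R^{\beta+6\gamma}$.

Step 2: the lower bound.

Fix a small $\epsilon>0$, and consider the vectors $x$ for which
$$|u_2|\leq\epsilon jR^\beta,\qquad|u_3|\leq\epsilon j.$$
For $j\geq j_0$ their number is at least $cj^2R^\beta$. They satisfy $\|u\|\leq C\epsilon(m+j)$, with $C$ independent of $\epsilon$. Since $|\xi_i|<1/3$, for $\epsilon$ small we have $|x_i|\leq m+j$.

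Let $w$ be either $v'$ or $v''$. Since $\lambda_1-1>1$, for $\epsilon$ small we have
$$w_1\geq\tfrac12(m+j\eta_1),\qquad w_3\geq\tfrac12j\eta_3.$$
Consequently
$$\rho(w)\geq cjR^\gamma,\qquad\tau(w)\geq cjR^\beta,\qquad\tau(w)\geq\tfrac12j\tau(\eta),$$
with $c$ independent of $\epsilon$. Since $|\lambda_2-1|<2$, the choice of $\eta$ gives
$$|w_2|\leq2\epsilon jR^\beta+j|\eta_2|\leq2\epsilon jR^\beta+\tfrac12c_0\tau(w)\leq c_0\tau(w),$$
again for $\epsilon$ small. After increasing $j_0$, part (2) of Lemma \ref{cone} yields $h^0(w)\geq cj^3R^{3\gamma}$. So the sum \eqref{sum} is at least $cj^8R^{\beta+6\gamma}$.

Finally, $\beta+6\gamma=9\gamma-1$.
\end{proof}

We can now put the three constructions together.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{p1}, \ref{p2} and \ref{p4} give line bundles with the required exponents. Lemma \ref{indep} then gives the estimates for $h^0$ and for the volume, as well as the values of $\kappa_\sigma$ and $\kappa_\sigma^+$.

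In cases (I) and (II) the assertions on $\kappa$, on $\nu$ and on the Zariski decomposition follow from Lemma \ref{nu}, and those on $\kappa_\nu$ from Remark \ref{ineq}. In case (III), the number $9\gamma-1$ is transcendental by Proposition \ref{app} of the appendix.
\end{proof}

\section{General observations and relation with abundance}

No example like the above exists on a surface. Indeed, let $L$ be pseudoeffective and not big, and let $A$ be sufficiently ample. Then $mL-A$ is never effective, and restriction to a curve in $|2A|$ gives $h^0(mL+A)=O(m)$. By \cite{nak}, Chapter V, \S1, the function $h^0(mL+A)$ is bounded if the positive part of $L$ is numerically trivial, and grows at least linearly otherwise.

Exponents add under exterior products, by the K\"unneth formula. Combining (II) and (III), we see that the transcendental exponents of line bundles are dense in $[7,\infty)$.

A divisor is called abundant if its Iitaka dimension equals its numerical dimension. By (II), this notion depends on the choice of numerical dimension even for effective Cartier divisors with finitely generated section ring. Those examples satisfy $\kappa=\nu=1$, while $\kappa_\sigma$ is arbitrarily large. They also show that $\kappa_\sigma$ is not determined by the positive part of the Zariski decomposition, since $\kappa_\sigma(\pi^*N)=1$.

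In all our examples $h^0(mL+A)$ is comparable to a single power of $m$. We do not know whether the oscillation found in \cite{flt} for $\RR$-divisors can occur for a line bundle.

\section{Appendix}

\begin{prop}\label{app}
The number $\gamma=\log(1/\lambda_3)/\log(\lambda_1/\lambda_3)$ is transcendental.
\end{prop}

\begin{proof}
Put $l_i=\log|\lambda_i|$. It suffices to show that $l_1/l_3$ is transcendental. By the theorem of Gelfond and Schneider (see \cite{baker}), a quotient of logarithms of positive algebraic numbers different from $1$ is either rational or transcendental.

If $l_1/l_3$ were rational, we would have $\lambda_1^p\lambda_3^q=1$ for some positive integers $p,q$. The Galois group of an irreducible cubic contains the cyclic permutations of its roots. Applying them to this relation and taking absolute values, we get
$$pl_1+ql_3=0,\qquad pl_2+ql_1=0,\qquad pl_3+ql_2=0.$$
This linear system has determinant $p^3+q^3\neq0$. Hence $l_1=0$, contradicting $\lambda_1>70$.
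\end{proof}

\end{document}
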